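# Optimal decay and global asymptotics for the Schrödinger equation with long-range variable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Schrödinger equations with time-dependent, asymptotically flat coefficients in dimension $d\ge3$, possibly outside an obstacle. For coefficients of symbol type, we show that integrated local energy decay, with any loss of derivatives, by itself implies uniform $t^{-d/2}$ decay and a global asymptotic formula with a modified phase. The weight on the data and the remainder are optimal. In this class, the result removes three hypotheses from a three-dimensional theorem of Oh, Pasqualotto and Tang, including their structural conditions on the metric. Under their own hypotheses, we multiply the exponent of their remainder by four. We also show that the weighted norm of the data cannot be replaced by an $L^1$-based norm.

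## 1. Introduction

Let $d\ge3$, let $\mathcal K\subset\{|x|<1\}$ be a compact set with smooth boundary, possibly empty, and put $\Omega=\mathbb R^d\setminus\mathcal K$. With $D=-i\nabla$, consider
$$H=D\cdot a(t,x)D+b(t,x)\cdot D+D\cdot b(t,x)+c(t,x),\qquad P=i\partial_t-H .$$
Here $a=I+h$ is real, symmetric and uniformly positive definite, while $b$ and $c$ may be complex. We study the long-time behavior of the solutions of
$$Pu=0,\qquad u|_{t=0}=u_0,\qquad u|_{\partial\Omega}=0. \tag{1.1}$$

Oh, Pasqualotto and Tang [OPT] proved $t^{-3/2}$ decay and global asymptotics for $d=3$, when $h$, $\langle x\rangle b$ and $\langle x\rangle^2c$ decay like $\langle x\rangle^{-2\eta}$. Their data lie in $\langle x\rangle^{-2}H^M$, and their remainder is $O(t^{-3/2-\eta_\sharp/4})$ with $\eta_\sharp=\min\{\eta,\frac14-\}$. Besides integrated local energy decay, they assume a threshold condition, a uniform bound on the Sobolev norms of $u$, and
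$$|hx\cdot x|\lesssim t\langle x\rangle^{-2\eta},\qquad |hx|\lesssim t^{1/2}\langle x\rangle^{-2\eta}\qquad\text{for }|x|>\langle t\rangle^{1/2}. \tag{1.2}$$
Conditions (1.2) exclude even $h=\epsilon\langle x\rangle^{-2\eta}I$. We show that for symbol coefficients none of these three additional assumptions is needed, in any dimension $d\ge 3$. We also determine the optimal weight and remainder.

### 1.1. Main results

A function is *regular* if it is smooth in $t$ with values in $H^\infty(\Omega)$ and vanishes on $\partial\Omega$. We make two assumptions.

**(AF)** On $[0,\infty)\times\mathbb R^d$, each of $f=h,\ \langle x\rangle b,\ \langle x\rangle^2c$ satisfies $\langle t\rangle^j\langle x\rangle^{|\beta|}|\partial_t^j\partial_x^\beta f|\le C_{j\beta}\langle x\rangle^{-2\eta}$ for all $j,\beta$.

**(ILED)** The problem $Pw=F$, $w(t_0)=0$ has a regular solution whenever $t_0\geq 0$ and $F$ is smooth, has bounded spatial support and satisfies the compatibility conditions at $\partial\Omega$. Moreover, for all $N,\rho$ there are $N',C$ with the following property. If $w$ is regular on $I=[t_0,t_1]$, $w(t_0)=0$, and $Pw$ is supported in $|x|\le\rho$, then
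$$\|w\|_{H^N(I\times(\Omega\cap\{|x|<\rho\}))}\le C\|Pw\|_{H^{N'}(I\times\Omega)} .$$

Put
$$\sigma=2\eta,\qquad \nu=\min\{\sigma,d-2\}.$$
Let $S^m$ be the class of functions with $t^j\langle x\rangle^{|\beta|}|\partial_t^j\partial_x^\beta f|\lesssim\langle x\rangle^m$ for all $j,\beta$. These bounds are meant for $t\ge1$, except in §4.1.

**Definition 1.1.** Let $\Phi=t^{-1}(|x|^2/4+\psi)$ and $y=t^{-1}(x+\zeta)$, with real $\psi\in S^{2-\sigma}$ and $\zeta\in S^{1-\sigma}$. The pair $(\Phi,y)$ is *admissible* if $\Phi=0$ near $\mathcal K$, $|\nabla\zeta|\le\frac12$, and
$$\partial_t\Phi+a\nabla\Phi\cdot\nabla\Phi\in t^{-1}S^{-\sigma},\qquad(\partial_t+2a\nabla\Phi\cdot\nabla)y\in t^{-3/2}S^{-\sigma}.$$

Fix a smooth $\chi$ equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Set $\chi_1=\chi$, and $\chi_R=\chi(x/R)-\chi(2x/R)$ for $R=2,4,\dots$. Define
$$\|u_0\|_{\mathcal B^{M,\kappa}}=\sum_RR^{\frac d2+\kappa}\|\chi_Ru_0\|_{H^M}.$$

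**Main Theorem 1.** *Assume (AF) and (ILED), with $0<\eta<1$ and $\eta\ne\frac12$. Then admissible pairs exist. There is $T_0$ such that, for $t\ge T_0$, the equation $H(t)\varphi_0=0$ has exactly one solution that vanishes on $\partial\Omega$ and tends to $1$ at infinity.*

*Fix an admissible pair. For every $N$ there is $M$ such that every regular solution of (1.1) with $u_0\in\mathcal B^{M,0}$ has the following properties for $|\alpha|\le N$.*

1. *(Decay.)* $\ \|\partial_x^\alpha u(t)\|_{L^\infty}\lesssim\langle t\rangle^{-d/2}\|u_0\|_{\mathcal B^{M,0}}$.

2. *(Global asymptotics.) There is a continuous $\gamma$, with $|\gamma(y)|\lesssim\langle y\rangle^{-N}\|u_0\|_{\mathcal B^{M,0}}$, such that for $0\le\kappa\le\nu$ and $t\ge T_0$,*
$$\big\|\partial_x^\alpha u-t^{-d/2}\gamma(y(t,x))\,\partial_x^\alpha(e^{i\Phi}\varphi_0)\big\|_{L^\infty_x}\lesssim t^{-\frac d2-\frac\kappa2}\|u_0\|_{\mathcal B^{M,\kappa}}. \tag{1.3}$$
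*The left side is always $o(t^{-d/2})$.*

**Main Theorem 2 (Optimality).**

1. *For $H=-\Delta$, the decay estimate fails if $R^{d/2}$ is replaced by a smaller power, or the sum over $R$ by an $\ell^q$ norm with $q>1$. The exponent $\kappa/2$ in (1.3) cannot be increased.*

2. *For all $d,\eta$ as above, there is a real potential $c$ such that $H=-\Delta+c$ satisfies (AF) and (ILED), and the remainder for Gaussian data is not $o(t^{-d/2-\nu/2})$. The potential is independent of time unless $\nu=1$.*

3. *For $\eta<\frac12$, there is a time-independent $H=D\cdot aD$ on $\mathbb R^d$ satisfying (AF) and (ILED) such that, for every $M$, the estimate $\|e^{-itH}u_0\|_{L^\infty}\lesssim t^{-d/2}\|u_0\|_{W^{M,1}}$, $t\ge1$, fails.*

Main Theorem 1 uses more weighted derivatives of the coefficients than [OPT] does. Our last result uses no additional regularity.

**Main Theorem 3.** *Under the hypotheses of [OPT, Main Theorem 2], with no forcing term and $N=0$,*
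$$u=t^{-3/2}e^{i|x|^2/4t}\gamma_\infty(x/t)\varphi_0+O_{L^\infty}(t^{-3/2-\eta_\sharp}).$$

For $\eta<\frac14$ this exponent is optimal, by Main Theorem 2.

**Remark 1.2.**

1. *The phase.* Up to a cutoff near $\mathcal K$, the flat pair $(|x|^2/4t,\,x/t)$ is admissible exactly when (1.2) holds in the sense of symbols. In general the phase has to be modified. For $h=\epsilon\langle x\rangle^{-\sigma}I$ with $\sigma<1$, §4.1 gives $\psi\sim-\epsilon|x|^{2-\sigma}/(4-4\sigma)$. Thus $\Phi-|x|^2/4t$ diverges along rays.

2. *The range of $\eta$.* Since $\eta$ may be decreased, the decay estimate holds for all $\eta>0$. For $d=3$ and well-localized data, the relative remainder is $t^{-\min\{\eta,1/2\}}$, and this is optimal for every $\eta\neq\frac12$. For $d\ge4$ it is $t^{-\eta}$ when $\eta<1$, $\eta\ne\frac12$. At $\eta=\frac12$, and for $d\ge4$, $\eta\ge1$, we obtain these rates only with an arbitrarily small loss. (The free flow has relative remainder $t^{-1}$.)

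3. *The hypothesis (ILED).* It holds for small perturbations of $-\Delta$ by Lemma A.1; see [OPT, §1.1] for large perturbations and obstacles. For $\mathcal K=\emptyset$ the estimate in (ILED) is also necessary, in the following sense. Our hypotheses are stable under forward time translation, so the decay estimate holds uniformly from every initial time. Since $d/2>1$, Duhamel's formula and Young's inequality then return the estimate in (ILED).

4. *Scope.* Each estimate uses finitely many of the bounds in (AF) and (ILED), in a number depending on $N,d,\eta$ and the derivative loss. We do not treat forcing terms or the nonlinear problems of [OPT].

### 1.2. Main ideas

We write $u=t^{-d/2}e^{i\Phi}U$. The equation becomes $iKU=t^2HU$, where $K$ differentiates along the rays of $\Phi$. On solutions, $K$ agrees up to a constant with the good commutator of [OPT], adapted to $\Phi$. Being of first order, it is easy to iterate.

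We treat data supported in $|x|\lesssim R$ and keep track of $R$. The energy estimate for $K^mU$ shows that $U$ varies on the spatial scale $\min\{t/R,\sqrt t\}$, apart from the structure imposed by the coefficients near the origin. For $t\lesssim R^2$ this already gives the sharp bound.

For $t\gtrsim R^2$ we use the coordinates $s=-1/t$ and $y$. There $U$ solves the flat Schrödinger equation on a bounded time interval, with a source that gains $t^{-\nu/2}$. The source is singular near the origin but varies slowly in time, so its singular part can be removed by an elliptic correction. This step replaces testing by wave packets, and it loses nothing in the rate.

### 1.3. Other related works

The good commutator goes back to [CGV] and [RT]. The division into inner and outer elliptic estimates, the profile $\varphi_0$ and the finite iteration are taken from [OPT]. Section 8.2 uses the wave packet averages of [IT]. Phases that solve an eikonal equation are classical in long-range scattering [DG]. The link between local energy decay and threshold behavior is studied for waves in [MST].

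For stationary self-adjoint long-range operators, Bouclet and Burq [BB] proved $t^{-d/2}$ decay between weighted $L^2$ spaces, and Royer [Ro] compared the local behavior with that of the free flow. Looi and Sussman [LS] obtained global expansions for stationary short-range operators. Conjugate points are a known obstruction to $L^1\to L^\infty$ estimates [HW, Ta, JZ]. Our example produces them at unit frequency with a small metric.

Lemma A.1 is a variant of Tataru's local smoothing estimate [T]. The statement in [MMT] requires a bound on $\langle x\rangle^2\partial_ta$, which (AF) does not supply, so we include a proof.

### 1.4. Organization of the paper

Section 2 contains preliminaries. Section 3 proves Main Theorem 1 from four propositions, which are established in Sections 4–7. Section 8 proves Main Theorems 2 and 3. The appendix derives the global energy estimate from (ILED).

## 2. Preliminaries

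### 2.1. Notation and conventions

We write $\|\cdot\|$ for the $L^2_x$ norm, and
$$\varrho=1-\chi,\qquad Z=t\partial_t+x\cdot\nabla,\qquad\ell=(\langle x\rangle^{-2}+t^{-1})^{-1/2}\simeq\min\{\langle x\rangle,\sqrt t\}.$$
The letter $\mathcal E$ denotes any operator in $S^{-\sigma}\partial_x^2+S^{-1-\sigma}\partial_x+S^{-2-\sigma}$. Thus $H=-\Delta+\mathcal E$. *Local regularity* means the standard elliptic estimates, interior or up to the Dirichlet boundary, after rescaling to unit size.

### 2.2. Energy estimates with loss

**Proposition 2.1.** *There is $R_1$ such that for each $N$ there is $N'$ with the following property. Let $w$ be regular on $I=[t_0,t_1]$, $|I|\ge1$, and let $Pw=F_1+F_2$ with $F_2=0$ for $|x|\le R_1$. Then*
$$\|w\|_{L^\infty H^N}\lesssim\|w(t_0)\|_{H^{N'}}+\|\langle x\rangle^{1+\eta/4}F_1\|_{H^{N'}(I\times\Omega)}+\|F_2\|_{L^1H^{N'}}. \tag{2.1}$$
*Moreover, (1.1) has a regular solution for every compatible $u_0\in H^\infty$.*

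The proof is in the appendix. The pieces $\chi_Ru_0$ of compatible data are compatible, so we may treat them separately. **Through Section 7 we assume**
$$\operatorname{supp}u_0\subset\{|x|\le2R\},\qquad\|u_0\|_{H^M}\le1.$$
Constants never depend on $R$. In a statement made for all orders, $M$ is taken large in terms of the order. Under this normalization,
$$\|\langle x\rangle^k\partial_{t,x}^\beta u(t)\|\lesssim(R+t)^k\qquad\text{for all }k,\beta. \tag{2.2}$$
For $k=0$ this follows from (2.1) and the equation. For $k\geq1$, take a weight $\omega$ that is constant on $|x|\le R_1$ and equals $\langle x\rangle^k$ for large $x$. Then $P(\omega u)=-[H,\omega]u$ is of type $F_2$, with $H^{N'}$ norm $\lesssim\|\langle x\rangle^{k-1}u\|_{H^{N'+1}}$. Induction on $k$ gives (2.2); a truncation of $\omega$ justifies the computation.

### 2.3. Elliptic theory for $H$

**Lemma 2.2.** *There is $T_0\ge R_1^2$ such that $H(t):\dot H_0^1(\Omega)\to\dot H^{-1}(\Omega)$ has a uniformly bounded inverse for $t\ge T_0$.*

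*Proof.* Suppose that this fails along $t_n\to\infty$. After passing to a subsequence, the coefficients of $H(t_n)$ converge in $C^\infty_{\rm loc}$. By (AF) and Hardy's inequality, $H(t_n)$ converges in norm to an operator $H_\infty$, which cannot be invertible. It is a compact perturbation of a coercive operator. Hence $H_\infty^*v=0$ for some nonzero $v\in\dot H_0^1$.

Choose $F\in C_c^\infty(\Omega)$ with $\langle F,v\rangle=1$. For large $T$, let $v_T=\chi(x/\sqrt T)v$. Since $\nabla v$ and $v/\langle x\rangle$ are in $L^2$,
$$\|v_T\|=o(T^{1/2}),\qquad\|H_\infty^*v_T\|=o(T^{-1/2}).$$
Solve $Pw=F$, $w(t_n)=0$. By (2.1), $\|w\|\lesssim T^{1/2}$ on $[t_n,t_n+T]$. Also
$$i\langle w(t_n+T),v_T\rangle=T+\int_{t_n}^{t_n+T}\langle w,H(t)^*v_T\rangle\,dt.$$
Time derivatives of the coefficients are $O(1/t)$. So for fixed $T$, $H(t)^*v_T\to H_\infty^*v_T$ in $L^2$, uniformly on these intervals. Letting $n\to\infty$ gives $T=o(T)$, a contradiction. ∎

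Let $A_0=\Omega\cap\{|x|<2\}$ and $A_k=\{2^k\le|x|<2^{k+1}\}$ for $k\ge1$. Put
$$n_k(W)=\sum_{|\beta|\le2}2^{k(|\beta|-\frac d2)}\|\partial^\beta W\|_{L^2(A_k)},\qquad f_k(W)=2^{k(2-\frac d2)}\|HW\|_{L^2(A_k)},$$
and $g_{kl}=2^{-(d-2)\max\{k-l,0\}}$.

**Lemma 2.3.** *Let $t\ge T_0$ and $\rho\ge1$, and let $W\in H^2_{\rm loc}(\overline\Omega)$ vanish on $\partial\Omega$. For $2^k\le\rho$,*
$$n_k(W)\lesssim\sum_{2^l\le8\rho}g_{kl}f_l(W)+\rho^{-d/2}\|W\|_{L^2(\rho\le|x|\le8\rho)}. \tag{2.3}$$
*The function $\varphi_0$ exists, is unique, and satisfies $|\partial^\beta(\varphi_0-1)|\lesssim\langle x\rangle^{-\nu-|\beta|}$.*

*Proof.* We first show that, if $W\in\dot H_0^1$ and $HW\in L^2$ has bounded support, then
$$n_k\lesssim\sum_lg_{kl}f_l. \tag{2.4}$$
We have $-\Delta(\varrho W)=\varrho HW+\mathcal EW$. The Newton potential and local regularity give
$$n_k\lesssim\sum_lg_{kl}(f_l+2^{-\sigma l}n_l).$$
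The sequence $n_k$ is bounded, and $g_{km}g_{ml}\le g_{kl}$. So a Neumann series absorbs the terms $2^{-\sigma l}n_l$ with $l>l_0$, if $l_0$ is large. Local regularity handles the others. With $B=\Omega\cap\{|x|<2^{l_0+2}\}$, we obtain
$$n_k\lesssim\sum_lg_{kl}f_l+g_{k0}\|W\|_{L^2(B)}.$$

The same bound holds for $H^*$. Apply it to $V=(H^*)^{-1}\phi$, with $\phi\in L^2(B)$. Lemma 2.2 gives $n_k(V)\lesssim g_{k0}\|\phi\|$. Hence
$$|\langle W,\phi\rangle|=|\langle HW,V\rangle|\lesssim\|\phi\|\sum_lf_l .$$
Since $g_{k0}\le g_{kl}$, this proves (2.4). Applying (2.4) to $\chi(x/2\rho)W$, and using local regularity on the commutator, gives (2.3).

Now put $\varphi_0=\varrho-\sum_lH^{-1}(1_{A_l}H\varrho)$. Since $\sigma\ne d-2$, (2.4) gives
$$n_k(\varphi_0-\varrho)\lesssim\sum_lg_{kl}2^{-\sigma l}\lesssim2^{-\nu k}.$$
Local regularity yields the pointwise bounds. Uniqueness follows from (2.3) with $\rho\to\infty$. ∎

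## 3. Proof of Main Theorem 1: main objects and the iteration

### 3.1. The good commutator and the flat coordinates

Given an admissible pair, define
$$X=2ta\nabla\Phi-x\in S^{1-\sigma},$$
$$q=\tfrac12\operatorname{div}X+2it\,b\cdot\nabla\Phi+it(\partial_t\Phi+a\nabla\Phi\cdot\nabla\Phi)\in S^{-\sigma},$$
and
$$\Gamma=Z+X\cdot\nabla+q,\qquad K=t\Gamma,\qquad U=t^{d/2}e^{-i\Phi}u,\qquad U_j=K^jU.$$

The map $x\mapsto y$ is a diffeomorphism of $\mathbb R^d$, with $\langle ty\rangle\simeq\langle x\rangle$ and $\langle y\rangle\simeq\langle x/t\rangle$. Put $s=-1/t$. The derivative $\partial_s$ is always taken at fixed $y$. Let $\mathcal C$ be the set of finite sums of terms $f\,\ell^{|\beta|}\partial_x^\beta(t^{-j}U_j)$ with $f\in S^0$.

**Proposition 3.1 (Commutator identities).** *Admissible pairs exist. For each of them,*
$$t^{d/2}e^{-i\Phi}\,P\,t^{-d/2}e^{i\Phi}=it^{-2}K-H. \tag{3.1}$$
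*The $U_j$ vanish on $\partial\Omega$ and satisfy*
$$HU_j=it^{-2}U_{j+1}+\sum_{k=1}^jt^k\mathcal EU_{j-k}. \tag{3.2}$$
*Moreover, $W=\varrho U$ and $F=(i\partial_s+\Delta_y)W$ satisfy, for all $j\geq0$,*
$$t^{-j}\partial_s^jF\in t^2\ell^{-2}\langle x\rangle^{-\sigma}\mathcal C,\qquad t^{-j}(\partial_s^jW-U_j)\in\langle x\rangle^{-\sigma}\mathcal C. \tag{3.3}$$

**Proposition 3.2 (Local boundedness).** *Let $t\ge T_0$, $1\le\rho\le\sqrt t$, and $V_j=(\rho/t)^{2j}U_j$. For all $j,\beta$ there is $J$ such that*
$$\min\{\langle x\rangle,\rho\}^{|\beta|}|\partial^\beta V_j(x)|\lesssim\sum_{k\le J}\rho^{-d/2}\|V_k\|_{L^2(\Omega\cap B(x,C\rho))},$$
*where $C$ is an absolute constant.*

**Proposition 3.3 (Starting bound).** *Let $\lambda=\max\{R,\sqrt t\}$ and $t\ge t_0:=\max\{R,T_0\}$. For all $j,\beta,n$,*
$$\min\{\langle x\rangle,t/\lambda\}^{|\beta|}|\partial^\beta U_j|\lesssim\lambda^{2j+d/2}\langle y\rangle^{-n}.$$

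**Proposition 3.4 (Flat model).** *Let $T\ge1$. Let $G(s,y)$ be smooth in $s$ with Schwartz values, supported in $T\le-1/s\le4T$, and suppose that*
$$|\partial_s^jG|\lesssim_jT^{j+1}\langle y\rangle^{-n}m(\sqrt Ty).$$
*Put $\bar m=\sup_z\int_{B(z,1)}m$ and $m^*=(|z|^{2-d}e^{-|z|/4})*m$. The forward solution of $(i\partial_s+\Delta_y)w=G$ satisfies*
$$|\partial_s^jw|\lesssim T^j\langle y\rangle^{-n}\big(\bar m+m^*(\sqrt Ty)\big)\qquad(s\le0), \tag{3.4}$$
$$|\partial_s^j\partial_y^\beta w|\lesssim T^{j+|\beta|/2}\langle y\rangle^{-n}\bar m\qquad(-\tfrac1{4T}\le s\le0). \tag{3.5}$$

### 3.2. The main iteration

Let $t_1=\max\{R^2,T_0\}\simeq R^2$, and fix a large $n$. For $\theta\ge0$, let $(\mathrm I_\theta)$ be the statement that, for all $j,\beta$ and $t\ge t_1$,
$$\ell^{|\beta|}|\partial^\beta(t^{-j}U_j)|\lesssim a_t\langle y\rangle^{-n},\qquad a_t:=R^{d/2}(t/R^2)^\theta .$$
Proposition 3.3 gives $(\mathrm I_{d/4})$. For $t\le4t_1$ it gives the bound with $\theta=0$.

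**Lemma 3.5.** *$(\mathrm I_\theta)$ implies $(\mathrm I_{\theta'})$ with $\theta'=\max\{\theta-\nu/4,0\}$.*

*Proof.* Let $\vartheta$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $T=t_1,2t_1,4t_1,\dots$, put
$$G_T=(\vartheta(t/T)-\vartheta(t/2T))F,$$
and add to $G_{t_1}$ the term $iW\partial_s(\vartheta(t/t_1))$. Let $W_T$ be the forward flat solution with source $G_T$. Then $W=\sum_{T\le t}W_T$ for $t\ge2t_1$.

By (3.3) and $(\mathrm I_\theta)$, Proposition 3.4 applies with
$$m(z)=a_TT\min\{\langle\sqrt Tz\rangle,\sqrt T\}^{-2-\sigma},$$
increased by $R^{d/2}$ when $T=t_1$. Since $\sigma\neq d-2$, direct integration gives
$$\bar m\lesssim a_TT^{-\nu/2},\qquad m^*(\sqrt Ty)\lesssim a_T\ell^{-\nu}\quad(t\simeq T), \tag{3.6}$$
with $R^{d/2}$ added when $T=t_1$.

Let $t\ge4t_1$. Use (3.5) for $T\le t/4$, use (3.4) for the remaining $T$, and use the second part of (3.3). This gives
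$$|t^{-j}U_j|\lesssim\langle y\rangle^{-n}\Big(R^{d/2}+\sum_{T\le t}a_TT^{-\nu/2}+a_t\ell^{-\nu}\Big).$$
Since $\nu<d/2$, the $L^2$ average of $\ell^{-\nu}$ over any ball of radius $\simeq\sqrt t$ is $O(t^{-\nu/2})$. Proposition 3.2 with $\rho=\sqrt t$ therefore gives
$$\ell^{|\beta|}|\partial^\beta(t^{-j}U_j)|\lesssim\langle y\rangle^{-n}\Big(R^{d/2}+\sum_{T\le t}a_TT^{-\nu/2}\Big)\lesssim\langle y\rangle^{-n}R^{d/2}(t/R^2)^{\theta'}.\qquad∎$$

After finitely many steps we reach $(\mathrm I_0)$. Since $|\partial^\beta e^{i\Phi}|\lesssim\langle y\rangle^{|\beta|}$, we obtain
$$|\partial^\alpha u|\lesssim R^{d/2}\langle t\rangle^{-d/2}\qquad(t\ge t_1).$$
The same bound holds on $[t_0,t_1]$ by Proposition 3.3, and on $[0,t_0]$ by (2.2) and Sobolev embedding. Summing over $R$ proves part 1.

### 3.3. Global asymptotics

Use the decomposition in Lemma 3.5 with $\theta=0$. For every $T$, (3.6) gives
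$$\bar m\lesssim\varepsilon_T:=R^{d/2}(R^2/T)^{\nu/2}.$$
For $t\ge4t_1$, define
$$\gamma=\sum_TW_T|_{s=0},\qquad\gamma_t=\sum_{T\le t/4}W_T|_{s=0}.$$
By (3.5), $\gamma$ is continuous, and
$$|\gamma|\lesssim R^{d/2}\langle y\rangle^{-n},\qquad|\gamma-\gamma_t|\lesssim\varepsilon_t\langle y\rangle^{-n},\qquad|\partial^\beta\gamma_t|\lesssim\langle y\rangle^{-n}\sum_{T\le t}\varepsilon_TT^{|\beta|/2}. \tag{3.7}$$

Since $\nu<2$, we have $\sum_{T\le t}\varepsilon_TT\lesssim t\varepsilon_t$. Integrate (3.5) from $s$ to $0$ for $T\le t/4$, and use (3.4) for the other $T$. With (3.3), this gives
$$|U-\gamma_t(y)|+t^{-1}|U_1|\lesssim\varepsilon_t(\sqrt t/\ell)^\nu\langle y\rangle^{-n}. \tag{3.8}$$

Fix $t$, and let $Y=U-\gamma_t(y)\varphi_0$. It vanishes on $\partial\Omega$. We claim that
$$|Y|\lesssim\varepsilon_t\langle y\rangle^{-n}. \tag{3.9}$$
For $|x|\gtrsim\sqrt t$, this follows from (3.8) and Lemma 2.3. For $|x|\lesssim\sqrt t$, use
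$$HY=it^{-2}U_1-[H,\gamma_t(y)]\varphi_0.$$
Here $\nabla y=O(t^{-1})$ and $\nabla^2y=O(t^{-1}\langle x\rangle^{-1-\sigma})$. So (3.7) and (3.8) give
$$\langle x\rangle^2|HY|\lesssim\varepsilon_t\Big(\frac{\langle x\rangle}{\sqrt t}\Big)^{2-\nu}+\varepsilon_t\sum_{T\le t}t^{\frac\nu2-1}\big(\sqrt T\langle x\rangle\big)^{1-\nu}.$$
The first term is summable over the dyadic annuli in $|x|\lesssim\sqrt t$. In the second, each summand is $\lesssim t^{\nu/2-1}+t^{-\nu/2}$, and there are $O(\log^2t)$ pairs of $T$ and an annulus. Hence (2.3) gives $n_k(Y)\lesssim\varepsilon_t$ in this region. Local regularity proves (3.9).

For $|\beta|\ge1$, (3.7) gives $|\partial_x^\beta(\gamma_t(y))|\lesssim\varepsilon_t\langle y\rangle^{-n}$. Together with $(\mathrm I_0)$, this shows that every derivative of $HY$ is $O(\varepsilon_t\langle y\rangle^{-n})$. Local regularity on unit balls extends (3.9) to every derivative of $Y$. Therefore
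$$|\partial^\beta U-\gamma(y)\partial^\beta\varphi_0|\lesssim\varepsilon_t\langle y\rangle^{-n}.$$

By the Leibniz rule, the left side of (1.3) is at most
$$Ct^{-d/2}R^{d/2}\min\{1,R^2/t\}^{\nu/2}.$$
For $T_0\le t\le4t_1$, the same bound follows from part 1 and (3.7). Summing over $R$ proves (1.3), and dominated convergence gives the $o(t^{-d/2})$ statement. ∎

## 4. The phase and the good commutator identity

We prove Proposition 3.1.

### 4.1. Admissible pairs

In this subsection, symbols are defined for all $t>0$. If $f\in S^m$ with $m\ne1$, put
$$g=\int_0^1(\varrho f)(\tau t,\tau x)\frac{d\tau}{\tau^2}\quad(m>1),\qquad g=-\varrho\int_1^\infty(\varrho f)(\tau t,\tau x)\frac{d\tau}{\tau^2}\quad(m<1).$$
Then $g\in S^m$, and $(Z-1)g=f$ for $|x|\ge2$.

The eikonal error is
$$E(\psi):=t^2(\partial_t\Phi+a\nabla\Phi\cdot\nabla\Phi)=(Z-1)\psi+|\nabla\psi|^2+h(\tfrac x2+\nabla\psi)\cdot(\tfrac x2+\nabla\psi).$$
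We have $E(0)\in S^{2-\sigma}$. If $\psi\in S^{2-\sigma}$ and $g\in S^m$ with $m\le2-\sigma$, then
$$E(\psi+g)-E(\psi)-(Z-1)g\in S^{m-\sigma}.$$
So each correction lowers the order of the error by $\sigma$. The first order, $2-\sigma$, differs from $1$. If a later order equals $1$, we increase it slightly. After finitely many steps, $E(\psi)\in S^{-\sigma}$. This persists when we modify $\psi$ on a bounded set so that $\Phi=0$ near $\mathcal K$.

Similarly,
$$e:=t^2(\partial_t+2a\nabla\Phi\cdot\nabla)y=(Z-1)\zeta+X+X\cdot\nabla\zeta. \tag{4.1}$$
The same iteration gives $\zeta\in S^{1-\sigma}$ with $e\in S^{-\sigma}$. Cutting $\zeta$ off on a large ball ensures $|\nabla\zeta|\le\frac12$. The pair is admissible.

### 4.2. The commutator

Identity (3.1) follows by substituting $D+\nabla\Phi$ for $D$ and expanding. Near $\mathcal K$ we have $\Gamma=t\partial_t-d/2$, so $K$ preserves the boundary condition.

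We have $[Z,-\Delta]=2\Delta$, $[X\cdot\nabla+q,\Delta]=\mathcal E$ and $[\Gamma,\mathcal E]=\mathcal E$. Hence $[\Gamma,H]=-2H+\mathcal E$, and
$$[K,t^2H]=t^3\mathcal E,\qquad[K,t^k\mathcal E]=t^{k+1}\mathcal E .$$
Applying $K^j$ to $t^2HU=iKU$ gives (3.2).

### 4.3. The flat equation

For any admissible pair, (4.1) lies in $S^{1-\sigma}\cap t^{1/2}S^{-\sigma}\subset\ell S^{-\sigma}$. The chain rule gives $K=\partial_s+e\cdot\nabla_y+tq$ and $\nabla_y=t(I+S^{-\sigma})\nabla_x$. Thus
$$t^{-1}(K-\partial_s)\in S^{-\sigma}\ell\nabla_x+S^{-\sigma},\qquad t^2H=-\Delta_y+t^2\mathcal E. \tag{4.2}$$
Since $\ell\le\min\{\langle x\rangle,\sqrt t\}$, the equation $iKU=t^2HU$ yields (3.3) for $j=0$.

The class $\mathcal C$ is stable under $\ell\partial_x$. It is also stable under $\Gamma$, because $\Gamma(t^{-j}U_j)=t^{-j-1}U_{j+1}-jt^{-j}U_j$. By (4.2), it is stable under $t^{-1}\partial_s$. Now (3.3) follows by induction on $j$. ∎

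## 5. Two-scale elliptic analysis

### 5.1. Proof of Proposition 3.2

By (3.2),
$$HV_j=i\rho^{-2}V_{j+1}+\sum_{k=1}^j(\rho^2/t)^k\mathcal EV_{j-k},\qquad\rho^2/t\le1. \tag{5.1}$$
Rescale a ball of radius comparable to $\min\{\langle x\rangle,\rho\}$ to unit size. On nested balls, local regularity gives
$$\|V_j\|_{H^{r+2}}\lesssim\|V_j\|_{L^2}+\|V_{j+1}\|_{H^r}+\sum_{k<j}\|V_k\|_{H^{r+2}}.$$
Induct on $r$, and then on $j$. All scaled derivatives of $V_j$ are then bounded by $L^2$ averages of finitely many $V_k$ on a slightly larger ball. This proves the proposition for $|x|\ge4\rho$.

For $|x|<4\rho$, it remains to bound $n_k(V_j)$ for $2^k\lesssim\rho$. Let $\Lambda$ denote the right side of the proposition, with $J$ allowed to grow finitely many times. Consider the statement
$$n_k(V_j)\lesssim(\rho/2^k)^\theta\Lambda\qquad\text{for all }j\text{ and }2^k\lesssim\rho. \tag{5.2}$$
The local estimate above proves it for $\theta=d/2$, and for every $\theta$ when $2^k\simeq\rho$.

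Assume (5.2), and put $\theta'=\max\{\theta-1,0\}\le d-2$. Then $g_{kl}\le2^{(l-k)\theta'}$. By (5.1),
$$f_l(V_j)\lesssim(2^l/\rho)^{2-\theta}\Lambda+2^{-\sigma l}\sum_{k<j}n_l(V_k).$$
Since $\theta'+2-\theta>0$, estimate (2.3) and induction on $j$ give (5.2) with $\theta'$ in place of $\theta$. Finitely many steps reach $\theta=0$. ∎

### 5.2. A weighted $L^2$ estimate

**Lemma 5.1.** *Let $\delta=\eta/2$ and $t\ge T_0$. If $W\in H^2$ vanishes on $\partial\Omega$, then*
$$\|\ell\,\mathcal EW\|\lesssim\Xi:=\|\ell^{1-\delta}HW\|+t^{-(1+\delta)/2}\|W\|.$$

*Proof.* Put $\rho=\sqrt t$ and $\theta=\frac d2-1-\delta\in(0,d-2)$. For $2^l\lesssim\rho$, we have $f_l\lesssim2^{-l\theta}\Xi$. So (2.3) gives $n_k\lesssim2^{-k\theta}\Xi$ for $2^k\le\rho$. Hence
$$\|\ell\mathcal EW\|_{L^2(A_k)}\lesssim2^{k(\delta-\sigma)}\Xi,$$
which is summable. On $|x|\ge\rho$, local regularity at scale $\rho$ gives the bound
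$$\rho^{1-\sigma}\big(\|HW\|_{L^2(|x|>\rho/2)}+\rho^{-2}\|W\|\big)\lesssim\Xi.\qquad∎$$

## 6. Energy estimates for $K^mU$

We prove Proposition 3.3. Let $u_m=t^{-d/2}e^{i\Phi}U_m$. The main step is the bound
$$\|u_m(t)\|\lesssim\lambda(t)^{2m}\qquad(t\ge t_0). \tag{6.1}$$

*Step 1: A crude bound.* After conjugation, $K$ is $t^2$ times a first-order operator whose coefficients, with all their derivatives, are $O(\langle x/t\rangle^2)$. By (2.2), for $t\ge t_0$,
$$\|\partial_{t,x}^\beta u_m(t)\|\lesssim t^{2m}. \tag{6.2}$$
In particular, every Sobolev norm of $u_m(t_0)$ is $O(R^{2m})$.

*Step 2: The source in $L^2$.* Put $\rho=t/\lambda\in[1,\sqrt t]$, so that $V_j=\lambda^{-2j}U_j$ and $\rho^2/t=t/\lambda^2\le1$. Let $Q_j$ be the sum of $(t/\lambda^2)\|\ell\mathcal EV_j\|$ over the finitely many operators $\mathcal E$ that occur. Lemma 5.1 and (5.1) give
$$Q_j\lesssim t^{-(1+\delta)/2}(\|V_{j+1}\|+\|V_j\|)+\sum_{k<j}Q_k.$$
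By (3.1) and (3.2), $\|\ell Pu_m\|\lesssim t^{-d/2}\lambda^{2m}\sum_{j<m}Q_j$. Therefore
$$\|\ell Pu_m\|\lesssim t^{-(1+\delta)/2}\lambda^{2m}\sum_{j\le m}\lambda^{-2j}\|u_j\|. \tag{6.3}$$

*Step 3: The lost derivatives.* For $T=t_0,2t_0,\dots$, let $I_T=[T,2T]$ and
$$e_T=\sup_{t_0\le t\le2T}\ \sum_{j\le m}\lambda^{-2j}\|u_j\|.$$
Let $N'$ be the order in (2.1) for $N=0$. On $I_T\times\Omega$, uniformly in $T$ and $\mu\ge1$,
$$\|f\|_{H^{N'}}\lesssim\mu^{N'}\|f\|_{L^2}+\mu^{N'-N''}\|f\|_{H^{N''}}.$$
Take $\mu^{N'}=T^{\delta/8}$, and take $N''$ large in terms of $m$ and $\delta$. Then (6.2) and (6.3) give
$$\|\ell Pu_m\|_{H^{N'}(I_T\times\Omega)}\lesssim T^{-3\delta/8}\lambda(T)^{2m}e_T+T^{-1}.$$

*Step 4: Closing the estimate.* Apply (2.1) with $F_1=\chi(x/\sqrt t)Pu_m$ and $F_2=Pu_m-F_1$. On $I_T$, both source norms are bounded by $T^{\delta/4}\|\ell Pu_m\|_{H^{N'}(I_T\times\Omega)}$. Doing the same for each $u_j$ with $j\le m$, we find
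$$e_T\le C+C\sum_{T'\le T}(T')^{-\delta/8}e_{T'}.$$
Choose $T_*$ so that $C\sum_{T'>T_*}(T')^{-\delta/8}\le\frac12$, uniformly in $t_0$. The terms with $T'>T_*$ are absorbed, and the others are $O(1)$ by (6.2). This proves (6.1).

*Step 5: Pointwise bounds.* By (6.1), $\rho^{-d/2}\|V_j\|\lesssim\lambda^{d/2}$. Proposition 3.2 now gives Proposition 3.3 with $n=0$.

For $|x|\ge4t$, (2.2) gives $\rho^{-d/2}\|U\|_{L^2(B(x,\rho))}\lesssim\lambda^{d/2}\langle y\rangle^{-k}$ for every $k$. Interpolation on this ball with the case $n=0$ gives arbitrary decay in $y$ for all scaled derivatives of $U$. Finally, (5.1) expresses each $V_j$ through these derivatives. ∎

## 7. The flat model

We prove Proposition 3.4. Rescale $(s,y)$ to $(Ts,\sqrt Ty)$. The time interval becomes $[-1,0]$ and the weight becomes $\omega(z)=\langle z/\sqrt T\rangle^{-n}$. Uniformly in $T$, we have $\omega(z')\lesssim\omega(z)\langle z-z'\rangle^n$. Since $\partial_s$ commutes with the forward solution operator, we may take $j=0$.

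Let $A=1-\Delta$ and $B=1+i\partial_s$, so that $i\partial_s+\Delta=B-A$. For an integer $p$, set
$$w'=w+\sum_{k=0}^{p-1}A^{-k-1}B^kG.$$
A telescoping sum gives $(i\partial_s+\Delta)w'=A^{-p}B^pG$.

The kernels of $A^{-k-1}$ are $O(|z|^{2-d}e^{-|z|/2})$. So $w'-w=O(\omega m^*)$, and this difference vanishes outside the time support of $G$.

For $p$ large and $|\tau|\le1$, the kernel of $\partial^\beta e^{i\tau\Delta}A^{-p}$ is $O(\langle z\rangle^{-n-d-1})$. Indeed, its symbol has $n+d+1$ integrable derivatives. Duhamel's formula gives $|\partial^\beta w'|\lesssim\omega\bar m$. This proves (3.4) and (3.5). ∎

## 8. Optimality, and coefficients of limited regularity

### 8.1. Proof of Main Theorem 2

*Part 1.* For the free flow, $t^{d/2}u(t,0)\to(4\pi i)^{-d/2}\int u_0$. Take a nonzero $g\ge0$ in $C_c^\infty(1<|x|<2)$, and let $g_R=R^{-d}g(x/R)$. Then $\int g_R$ is independent of $R$, while $\|g_R\|_{\mathcal B^{M,\kappa}}\simeq R^\kappa$. Testing on $g_R$ and on finite sums of the $g_R$ proves the first assertion.

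By scaling, for a suitable constant $C$, the remainder for $g_R$ at $t=CR^2$ is a fixed nonzero multiple of $t^{-d/2}$. This proves the second assertion.

*Part 2.* Let $g$ be smooth and equal to $|x|^{-\nu}$ for $|x|\ge1$. Put $\beta(t)=1$ if $\nu\ne1$, and $\beta(t)=\cos\log\langle t\rangle$ if $\nu=1$. Define
$$\varphi=1+\epsilon\beta g,\qquad c=\Delta\varphi/\varphi .$$
Then (AF) holds; when $\nu<\sigma$, the function $g$ is harmonic for $|x|>1$. For small $\epsilon$, Lemma A.1 gives (ILED), and $\varphi_0=\varphi$. We use the flat pair.

Take a fixed Gaussian $u_0$. The constants in (1.3) are uniform for small $\epsilon$, and $u(t,0)$ is continuous in $\epsilon$ for each $t$. Since $\gamma(0)\ne0$ for the free flow, $\gamma(0)\neq0$ for small $\epsilon$.

Suppose that $U=\gamma(y)\varphi+o(t^{-\nu/2})$ uniformly. Then
$$Y:=U-\gamma(y)-\gamma(0)(\varphi-1)=o(t^{-\nu/2})\qquad\text{where }|x|\simeq\sqrt t.$$
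We have $(i\partial_s+\Delta_y)U=t^2cU$ and $\Delta_y\varphi=t^2c\varphi$. So, in distributions,
$$\partial_s(i\partial_s+\Delta_y)Y-\partial_s\big(t^2c\,(U-\gamma(0)\varphi)\big)=-i\gamma(0)\partial_s^2\varphi .$$
Substitute $s=s'/T$ and $y=y'/\sqrt T$, and multiply by $T^{\nu/2-2}$. Let $T=e^{2\pi k}\to\infty$. On $\{s'<0,\ y'\ne0\}$, the left side tends to $0$. The right side tends to a nonzero multiple of $|y'|^{-\nu}\partial_{s'}^2|s'|^\nu$ if $\nu\ne1$, and of $|y'|^{-1}\partial_{s'}^2(|s'|\cos\log|s'|)$ if $\nu=1$. This is a contradiction.

*Part 3.* Write $x=(x_1,x')$. Choose a real $\beta\in C_c^\infty(-\frac18,\frac18)$ with $\int\beta=1$. Put
$$h_0=\beta(x_1)|x'|^2\chi(16x'),\qquad h_1=\sum_{R=4^k\ge R_*}R^{-\sigma}h_0(x/R-e_d),\qquad H=-\Delta+D_1h_1D_1 .$$
This operator satisfies (AF). For large $R_*$, Lemma A.1 gives (ILED).

Fix one of these $R$, and let
$$T=R^{1+\sigma},\qquad\epsilon=R/T,\qquad\mu=\sqrt T/R.$$
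Since $0<\sigma<1$, both $\epsilon$ and $\mu$ are negative powers of $R$. Write
$$u=e^{i(x_1-t)}v(\tau,\xi),\qquad\tau=t/T,\qquad\xi=(x-Re_d-2te_1)/\sqrt T.$$
The equation becomes
$$(i\partial_\tau+\Delta_\xi)v=(1+T^{-1/2}D_{\xi_1})\,Th_1\,(1+T^{-1/2}D_{\xi_1})v. \tag{8.1}$$
For large $R$ and $|\xi|\le\mu^{-1/2}$, we have $Th_1=\epsilon^{-1}\beta(2\tau/\epsilon+\mu\xi_1)|\xi'|^2$.

Given $g\in C_c^\infty$, let $\tilde v$ solve
$$(i\partial_\tau+\Delta)\tilde v=\epsilon^{-1}\beta(2\tau/\epsilon)|\xi'|^2\tilde v,\qquad\tilde v(-1)=g.$$
The coefficient of $|\xi'|^2$ is bounded in $L^1_\tau$. Commuting with $\xi$ and $\nabla$ shows that $\tilde v$ is bounded in the Schwartz space, uniformly in $R$ and $|\tau|\le1$. As $R\to\infty$,
$$\tilde v(1)\to\mathcal Mg:=e^{i\Delta}e^{-i|\xi'|^2/2}e^{i\Delta}g\quad\text{in }L^2.$$

Insert $\tilde v$ in (8.1). On $|\xi|\le\mu^{-1/2}$, the error is supported in $|\tau|\lesssim\epsilon$ and has $L^2_\xi$ norm $O(\epsilon^{-1}(\mu+T^{-1/2}))$. Elsewhere it is smaller than any power of $\mu$. By unitarity, the exact solution with $v(-1)=g$ also satisfies $v(1)\to\mathcal Mg$ in $L^2$.

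We have $\|u(-T)\|_{W^{M,1}}\le C_MT^{d/2}(\|g\|_{L^1}+o(1))$. So the proposed estimate would imply $\|\mathcal Mg\|_{L^\infty}\lesssim\|g\|_{L^1}$. But the quadratic terms in the intermediate variable cancel in the kernel of $\mathcal M$ in the $\xi'$ directions. For $g=g_1(\xi_1)g_2(\xi')$, this gives
$$|\mathcal Mg|=|e^{2i\partial_1^2}g_1(\xi_1)|\,|g_2(-\xi')|.$$
Concentrating $g_2$ yields a contradiction. ∎

### 8.2. Proof of Main Theorem 3

Here $d=3$. Replace $\eta$ by $\eta_\sharp<\frac14$, and let $\Phi$ be $|x|^2/4t$, cut off near $\mathcal K$ as in [OPT]. The iteration in [OPT, §3.2] proves, for large $t$, that $\|u\|_{L^\infty}\lesssim t^{-3/2}$ and $\|\mathcal Lu\|\lesssim t^{1/4-\eta}$. Their operator $\mathcal L$ satisfies $t^{3/2}e^{-i\Phi}\mathcal Lu=4t^2HU$. Thus
$$\|U\|_{L^\infty}\lesssim1,\qquad\|HU\|\lesssim t^{-1/4-\eta}. \tag{8.2}$$

Their hypotheses give $|X|\lesssim\ell\langle x\rangle^{-\sigma}$ and $|q|\lesssim\langle x\rangle^{-\sigma}$. They also suffice for (2.3) and for $\varphi_0-1=O(\langle x\rangle^{-\sigma})$. Indeed, those arguments use only $H^2$ local regularity, the sizes of $h,\nabla h,b,\nabla b,c$, and the invertibility of $H$, which [OPT] assumes.

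Let $W=\varrho U$, and write
$$-\Delta W=\varrho HU+\mathcal EU=G_1+G_2,\qquad G_2=1_{|x|\le\sqrt t}\,\mathcal EU.$$
Local regularity and (8.2) give $n_k(U)\lesssim1$ for $2^k\lesssim\sqrt t$. They also give
$$\|G_1\|\lesssim\|HU\|+t^{-\eta}\||x|^{-2}U\|_{L^2(|x|>\sqrt t/2)}\lesssim t^{-1/4-\eta}.$$
The Newton potential of $G_2$ is $O(\langle x\rangle^{-\sigma})$. Subtracting it from $W$ leaves a bounded function $W_1$ with $-\Delta W_1=G_1$. By Morrey's inequality, $[W_1]_{C^{1/2}}\lesssim t^{-1/4-\eta}$. Hence
$$W=W_1+O(\langle x\rangle^{-\sigma}),\qquad\operatorname{osc}_{B(x,\sqrt t)}W_1\lesssim t^{-\eta}. \tag{8.3}$$

Take $\phi\in C_c^\infty$ with $\int\phi=1$, and set $\gamma(t,v)=\int W(t,tv+\sqrt tz)\phi(z)\,dz$. By (8.3), $\gamma(t,v)=W_1(t,tv)+O(t^{-\eta})$. Also
$$t\partial_t\gamma=\int(ZW)\,\phi\,dz+\frac12\int W\operatorname{div}(z\phi)\,dz .$$
The second integral is $O(t^{-\eta})$ by (8.3), since $\operatorname{div}(z\phi)$ has mean zero. For the first, the equation $\Gamma U=-itHU$ gives
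$$|ZW|\lesssim t|HU|+\langle x\rangle^{-\sigma}(\ell|\nabla U|+|U|).$$
By (8.2) and local regularity, the average of this over a ball of radius $\simeq\sqrt t$ is $O(t^{-\eta})$. Therefore $\gamma(t,v)=\gamma_\infty(v)+O(t^{-\eta})$, uniformly in $v$. This proves the theorem for $|x|\ge\sqrt t$.

For $|x|\le\sqrt t$, apply (2.3) with $\rho=\sqrt t$ to $U-W_1(t,0)\varphi_0$. Here $f_l\lesssim2^{l/2}t^{-1/4-\eta}$, and the boundary term is $O(t^{-\eta})$ by (8.3). Sobolev embedding gives $U=W_1(t,0)\varphi_0+O(t^{-\eta})$. Finally, $W_1(t,0)=\gamma_\infty(x/t)+O(t^{-\eta})$ in this region, and the cutoff in $\Phi$ contributes $O(t^{-1})$. ∎

## Appendix A. From (ILED) to global energy estimates

**Lemma A.1.** *Let $\mathcal K=\emptyset$, assume (AF) with $\eta<1$, and put $\epsilon=\eta/4$. Suppose that a fixed finite number of spatial seminorms of $h\in S^{-\eta}$, $b\in S^{-1-\eta}$ and $c\in S^{-2-\eta}$ are sufficiently small, uniformly in $t\geq 0$. Then the Cauchy problem is solvable in $H^\infty$. For even $N$ and $Pv=F_1+F_2$,*
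$$\|v\|_{L^\infty H^N}+\|\langle x\rangle^{-1-\epsilon}v\|_{L^2H^N}\lesssim\|v(t_0)\|_{H^N}+\|\langle x\rangle^{1+\epsilon}F_1\|_{L^2H^N}+\|F_2\|_{L^1H^N}.$$

*Proof.* Write $H=A+B$ with $A=D\cdot aD$. Put $p=\frac12+\epsilon$, $\Lambda=|D|^{1/2}$ and $z=\Lambda^{-1}v$. Define
$$\mathcal X=\|\langle x\rangle^{-p}\nabla z\|_{L^2L^2}+\|\langle x\rangle^{-p-1}z\|_{L^2L^2}.$$

*Step 1: Weighted bounds.* Schur's test, with test function $\langle x\rangle^{-d/2}$, gives the first inequality below. The second follows by duality and the weighted boundedness of the Riesz transforms:
$$\|\langle x\rangle^p\Lambda^{-1}f\|\lesssim\|\langle x\rangle^{1+\epsilon}f\|,\qquad\|\langle x\rangle^{-1-\epsilon}v\|\lesssim\|\langle x\rangle^{-p}\nabla z\|. \tag{A.1}$$

For $f\in C_c^\infty(|x|<4)$ and $j=0,1$, the operator $\langle x\rangle^p\nabla^j\Lambda^{-1}[f,\Lambda]\langle x\rangle^p$ is bounded on $L^2$, with norm controlled by finitely many derivatives of $f$. For $j=0$, use (A.1) and the bound $|f(x)-f(x')||x-x'|^{-d-1/2}$ for the kernel of $[f,\Lambda]$. For $j=1$, the Fourier kernel of $\nabla\Lambda^{-1}[f,\Lambda]$ is a multiple of
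$$\xi|\xi|^{-1/2}(|\xi'|^{1/2}-|\xi|^{1/2})\hat f(\xi-\xi').$$
After at most one derivative in each variable, this kernel is bounded by
$$C(1+|\xi|^{-1/2})(1+|\xi'|^{-1/2})\langle\xi-\xi'\rangle^{-d-1},$$
which defines a bounded operator on $L^2$. This proves the claim even with $p$ replaced by $1$.

Decompose $h$ and $b$ dyadically and rescale. The piece at $|x|\simeq2^k$ contributes $2^{k(2p-1-\eta)}=2^{-k\eta/2}$ times a small constant. Note that $\Lambda^{-1}A\Lambda-A=D\cdot\Lambda^{-1}[h,\Lambda]D$ and $\Lambda^{-1}b\Lambda=b+\Lambda^{-1}[b,\Lambda]$. Using (A.1) for the zeroth-order term, we obtain, with $\mu$ small,
$$\|\langle x\rangle^p(\Lambda^{-1}A\Lambda-A)z\|_{L^2L^2}+\|\langle x\rangle^p\Lambda^{-1}Bv\|_{L^2L^2}\le\mu\mathcal X. \tag{A.2}$$

*Step 2: The case $N=0$.* Let
$$\phi=\sum_{k\ge0}2^{-2\epsilon k}\big((4^k+|x|^2)^{1/2}-2^k\big),\qquad\mathcal M=\nabla\phi\cdot\nabla+\tfrac12\Delta\phi.$$
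We have $\nabla^2\langle x\rangle\ge\langle x\rangle^{-3}I$ and $-\Delta^2\langle x\rangle\ge15\langle x\rangle^{-7}$. Hence
$$\nabla\phi\in S^0,\qquad\nabla^2\phi\gtrsim\langle x\rangle^{-2p}I,\qquad-\Delta^2\phi\gtrsim\langle x\rangle^{-2p-2}.$$
Since $[-\Delta,\mathcal M]=2D\cdot(\nabla^2\phi)D-\frac12\Delta^2\phi$ and $h$ is small, $\int\langle[A,\mathcal M]z,z\rangle\,dt\gtrsim\mathcal X^2$.

By Hardy's inequality, duality and interpolation, $\mathcal M$ maps $\dot H^{1/2}$ to $\dot H^{-1/2}$. Differentiate $\langle i\mathcal Mz,z\rangle$ in time and use (A.1) and (A.2). With
$$\mathcal Y=\mathcal X\|\langle x\rangle^{1+\epsilon}F_1\|_{L^2L^2}+\|v\|_{L^\infty L^2}\|F_2\|_{L^1L^2},$$
this gives
$$\mathcal X^2\lesssim\|v\|_{L^\infty L^2}^2+\mu\mathcal X^2+\mathcal Y.$$
The mass identity, together with $\langle Bv,v\rangle=\langle\Lambda^{-1}Bv,|D|z\rangle$, gives
$$\|v\|_{L^\infty L^2}^2\lesssim\|v(t_0)\|^2+\mu\mathcal X^2+\mathcal Y.$$
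These two inequalities prove the case $N=0$, with $\mathcal X$ included on the left.

*Step 3: Higher derivatives.* The function $v_k=A^kv$ solves
$$Pv_k=A^kPv+i[\partial_t,A^k]v+[A^k,B]v.$$
Both commutators have order at most $2k$. Their coefficients are $O(\langle t\rangle^{-1-\eta/4}+\langle x\rangle^{-2-\eta})$, because $\langle t\rangle^{-1}\langle x\rangle^{-\eta}\le\langle t\rangle^{-1-\eta/4}+\langle x\rangle^{-4}$.

Apply Step 2 to $v_k$. The first part of this error is handled by Gronwall's inequality. For the second, elliptic regularity and a splitting into high and low frequencies give, for every $\mu'>0$,
$$\|\langle x\rangle^{-1-\epsilon}v\|_{H^{2k}}\le\mu'\|\langle x\rangle^{-p}\nabla\Lambda^{-1}v_k\|+C_{\mu'}\|\langle x\rangle^{-1-\epsilon}v\|.$$
The first term is absorbed, and the second is controlled by the case $N=0$.

For existence, replace $B$ by $B(1-\mu'\Delta)^{-1}$. This is a bounded perturbation of the self-adjoint flow of $A(t)$ on every $H^N$. The estimates above hold uniformly in $\mu'\in(0,1]$, so we may let $\mu'\to0$. ∎

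*Proof of Proposition 2.1.* Let $\omega=\varrho(4x/R_1)$. Define $P_{\rm out}$ on $\mathbb R^d$ by multiplying $h,b,c$ by $\omega$. For large $R_1$, Lemma A.1 applies to $P_{\rm out}$. Solve
$$P_{\rm out}v=\omega Pw,\qquad v(t_0)=\omega w(t_0),$$
and set
$$w'=w-\omega v-\chi(t-t_0)(1-\omega^2)w(t_0).$$
Then $w'$ is regular, $w'(t_0)=0$, and $Pw'$ is supported in $|x|\le R_1/2$.

Lemma A.1 bounds the spatial derivatives of $v$, and its equation bounds the time derivatives on $|x|<R_1$. Thus any given spacetime Sobolev norm of $Pw'$ is bounded by the right side of (2.1), once $N'$ is large. By (ILED), the same holds for $w'$ on $|x|<2R_1$. Sobolev embedding in time gives the $L^\infty H^N$ bound there.

The function $\omega(x/2)w'$ solves the equation for $P_{\rm out}$ with a compactly supported source that has just been bounded. Lemma A.1 controls it, and (2.1) follows. For existence, construct $v$ by Lemma A.1 and $w'$ by (ILED), and define $w$ by the formula above. ∎
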